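\documentclass{scrartcl}

\setkomafont{disposition}{\normalfont\bfseries}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Sphere packing in dimension 8 without modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Viazovska's theorem that the $E_8$-lattice packing is a densest sphere packing in $\R^8$. The proof uses two elliptic integrals and one application of Cauchy's theorem, and the sign conditions follow from the inequality $2pq\leq p^2+q^2$.
\end{abstract}

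\section{Introduction}

Write $B_d(x,r)$ for the open ball of radius $r$ about $x\in\R^d$. A \emph{sphere packing} is a union $\mathcal{P}$ of pairwise disjoint open unit balls, and its \emph{density} is
$$\Delta_{\mathcal{P}}:=\limsup_{r\to\infty}\frac{\Vol(\mathcal{P}\cap B_d(0,r))}{\Vol(B_d(0,r))}.$$
The \emph{sphere packing constant} $\Delta_d$ is the supremum of these densities.

The constant $\Delta_2$ was determined by Thue and Fejes T\'oth \cite{Toth}, and $\Delta_3$ by Hales \cite{Hales}. In 2016 Viazovska \cite{V} determined $\Delta_8$, and her method soon gave $\Delta_{24}$ as well \cite{CKMRV24}. The answer in dimension $8$ comes from the $E_8$-lattice
$$\Lambda_8=\{x\in\Z^8\cup(\Z+\tfrac12)^8\mid x_1+\dots+x_8\in2\Z\}.$$
This lattice has covolume $1$ and equals its dual, and the squared lengths of its vectors are even integers. The unit balls centered at $\sqrt2\,\Lambda_8$ therefore form a packing, of density $\Vol\,B_8(0,1/\sqrt2)=\pi^4/384$. We give a new proof of the following result.

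\begin{theorem}[Viazovska]\label{thm: main}
Every sphere packing in $\R^8$ has density at most $\pi^4/384$, the density of the $E_8$-lattice packing.
\end{theorem}

The uniqueness of the densest periodic packing follows too.

The proof in \cite{V} has two parts. First, two eigenfunctions of the Fourier transform are built, one from quasimodular forms and one from theta functions, each with its own contour deformations and analytic continuation. Second, two inequalities between these forms are verified by computer. Romik \cite{Romik} proved the inequalities by hand, using Fourier expansions and special values at $i$. Lee \cite{Lee} derived them from differential identities, which show that a quotient of quasimodular forms is monotone. Both papers retain the first part. The simplest complete proof that we know of is Viazovska's construction followed by Lee's argument, and this is the route chosen by the formalization project \cite{Lean}.

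We replace both parts by a study of the single function
\begin{equation}\label{eqn: N}
N(z):=1+\tfrac52\,z(z-1)-Y(z)^2,\qquad Y(z):=\frac{15}{4}\int_0^1\sqrt{s(1-s)(z-s)}\,ds.
\end{equation}
The two inequalities become $N(z)>0$ for $z<0$ and $N(z)>0$ for $z>1$. The first holds because $Y(z)$ is imaginary there. The second, which is the difficult one in \cite{Romik,Lee}, holds because $Y$ lies below its tangent line at $z=1$. We need no modular forms, no decomposition into eigenfunctions, no continuation of divergent integrals, and no numerical estimates. Beyond the properties of $\Lambda_8$ listed above, the proof of Theorem~\ref{thm: main} assumes only Cauchy's theorem and basic Fourier analysis.

Several ideas are borrowed. The framework is that of Cohn and Elkies \cite{CE}. The auxiliary function is Viazovska's, as is the idea of multiplying a superposition of Gaussians by a squared sine; we found \eqref{eqn: N} by rewriting her integrands in terms of the modular $\lambda$-function. The $\lambda$-coordinate appears in \cite{Romik} for the easier inequality, and together with elliptic integrals in the computer-assisted estimates of \cite{CKMRV}. Our contour argument is of the kind developed for the conformal bootstrap by Maz\'a\v{c} \cite{Mazac} and Maz\'a\v{c} and Paulos \cite{MP}. In particular, \eqref{eqn: three term} below is a version of the gluing condition \cite[(3.3)]{MP}. Hartman, Maz\'a\v{c} and Rastelli \cite{HMR} showed that this method reproduces Viazovska's function. The new points, to our knowledge, are the use of the Euler integral \eqref{eqn: N} to obtain every required property of the integrand, the tangent line proof of positivity, and the organization of the proof around one convergent integral.

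Section~\ref{sec: LP} reduces Theorem~\ref{thm: main} to the existence of an auxiliary function. Section~\ref{sec: elliptic} establishes the facts about elliptic integrals that we use. The function is constructed in Section~\ref{sec: pair}, and its remaining properties are checked in Section~\ref{sec: g}.

\section{Linear programming bounds}\label{sec: LP}

We normalize the Fourier transform by
$$\F(f)(y)=\widehat f(y):=\int_{\R^d}f(x)\,e^{-2\pi i x\cdot y}\,dx.$$
For completeness we prove the Cohn--Elkies bound, by the method of Cohn and Zhao \cite[Theorem~3.3]{CZ}.

\begin{theorem}[Cohn, Elkies \cite{CE}]\label{thm: CE}
Let $\rho>0$, and let $f:\R^d\to\R$ be even and continuous, with $f$ and $\widehat f$ integrable. Suppose that $f(x)\leq0$ for $\|x\|\geq\rho$, that $\widehat f\geq0$, and that $f(0)=\widehat f(0)>0$. Then $\Delta_d\leq\Vol\,B_d(0,\rho/2)$.
\end{theorem}

\begin{proof}
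We may assume $f(0)=1$. Rescale a given packing so that its balls have radius $\rho/2$, and let $X$ be the set of centers. Let $X_R=X\cap B_d(0,R)$ and $n=|X_R|$, so that $n=O(R^d)$. Put $\Omega=B_d(0,R+\sqrt R)$, and let $\mu$ be the counting measure of $X_R$ minus the Lebesgue measure of $\Omega$. By Fourier inversion,
$$0\leq\int_{\R^d}\widehat f\,|\widehat\mu|^2=\sum_{x,y\in X_R}f(x-y)-2\sum_{x\in X_R}\int_\Omega f(x-y)\,dy+\int_\Omega\int_\Omega f(x-y)\,dx\,dy.$$
Let $R\to\infty$. Since $\int f=1$, each integral in the middle term is $1+o(1)$, uniformly in $x\in X_R$. The last term equals $\int f(t)\,\Vol(\Omega\cap(\Omega+t))\,dt$, which is $(1+o(1))\Vol(\Omega)$ by dominated convergence. In the first term the diagonal contributes $n$, and the other summands are nonpositive. Hence
\begin{equation}\label{eqn: count}
n+\sum_{\substack{x,y\in X_R\\ x\neq y}}|f(x-y)|\leq\Vol\,B_d(0,R)+o(R^d).
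\end{equation}
The packing covers a volume of at most $n\,\Vol\,B_d(0,\rho/2)$ inside $B_d(0,R-\rho/2)$, and the bound follows.
\end{proof}

Theorem~\ref{thm: main} is thus a consequence of the next statement, whose proof occupies Sections~\ref{sec: elliptic}--\ref{sec: g}.

\begin{theorem}\label{thm: g}
There is a continuous radial function $g:\R^8\to\R$, with $g$ and $\widehat g$ integrable, such that
\begin{align}
g(x)&\leq0\quad\text{for }\|x\|\geq\sqrt2,\label{eqn: g1}\\
\widehat g(x)&\geq0\quad\text{for all }x,\label{eqn: g2}\\
g(0)&=\widehat g(0)>0.\label{eqn: g3}
\end{align}
Equality holds in \eqref{eqn: g1} exactly when $\|x\|^2\in2\Z$.
\end{theorem}

The last assertion yields uniqueness, as in \cite[Section~8]{CE}. Take a periodic packing of density $\pi^4/384$, rescaled to radius $1/\sqrt2$ and translated so that $0\in X$. Then $X$ has one point per unit volume, so the sum in \eqref{eqn: count} with $f=g/g(0)$ is $o(R^8)$. By periodicity all its terms vanish, and so all squared distances in $X$ are even. It follows that $X$ generates an even integral lattice $L$. The covolume of an integral lattice is at least $1$. As $X\subset L$ is periodic with one point per unit volume, the covolume is $1$ and $X=L$. Finally, every even unimodular lattice in $\R^8$ is isometric to $\Lambda_8$ \cite[Chapter~V]{Serre}.

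To prove Theorem~\ref{thm: g} we write down a nonnegative integrable function $h$ that vanishes on $\Lambda_8\setminus\{0\}$, and we set $g=\widehat h$. We then integrate a family of Gaussians against $N(z)\,z^{-3}(z-1)^{-3}\,dz$ along the real line. The integral is zero, and this identity expresses $g(x)$ for $\|x\|>\sqrt2$ in a form that shows its sign and its zeroes.

\section{Elliptic integrals}\label{sec: elliptic}

Let $\h=\{z\in\C\mid\Im z>0\}$ and $D=\h\cup(\R\setminus\{0,1\})$. Square roots are principal, with $\sqrt{-1}=i$. From now on
$$0<u<1\qquad\text{and}\qquad v:=1-u.$$

We use the complete elliptic integral of the first kind in the normalization
$$K(z):=\int_0^1\frac{ds}{\sqrt{s(1-s)(1-zs)}},\qquad z\in\C\setminus[1,\infty).$$
It is holomorphic, and $K(u)\geq K(0)=\pi$. For $z$ near a point of $(1,\infty)$ the integrands are bounded in $L^{3/2}(0,1)$. So $K$ has continuous boundary values on each side of this ray, and they can be computed under the integral sign. We extend $K(z)$ and $K_*(z):=K(1-z)$ from $\h$ to $D$ by continuity. The following facts are classical.

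\begin{proposition}\label{prop: K}
\leavevmode
\begin{enumerate}
\item[(i)] On $D$ we have $|K(z)|\geq(1+|z|)^{-1/2}$ and $\Re\big(K_*(z)/K(z)\big)\geq0$.
\item[(ii)] As $\epsilon\to0$ we have $K(1-\epsilon)=\log(1/|\epsilon|)+O(1)$, uniformly in $\arg\epsilon$. Consequently $\pi K_*(z)/K(z)=\log(1/|z|)+O(1)$ as $z\to0$ in $D$.
\item[(iii)] On the rays $(-\infty,0)$ and $(1,\infty)$ we have
\begin{align*}
K(-u/v)&=\sqrt v\,K(u),& K_*(-u/v)&=\sqrt v\,\big(K(v)-iK(u)\big),\\
K(1/u)&=\sqrt u\,\big(K(u)+iK(v)\big),& K_*(1/u)&=\sqrt u\,K(v).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By continuity we may assume $z\in\h$. The triangle with vertices $0,1,z$ has angles $\alpha=\arg z$ and $\beta=-\arg(1-z)$, so $\alpha+\beta<\pi$. The integrand of $K(z)$ has argument in $[0,\beta/2]$, and that of $K(1-z)$ has argument in $[-\alpha/2,0]$. The same is then true of the integrals, whence $\Re(K_*/K)>0$. Since the first integrand stays in one quadrant, $|K(z)|$ is at least $2^{-1/2}$ times the integral of its modulus. This gives $|K(z)|\geq2^{-1/2}\,\pi\,(1+|z|)^{-1/2}$.

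(ii) Let $|\epsilon|<1/2$. The substitution $s=1/(1+t)$ gives
$$K(1-\epsilon)=\int_0^\infty\frac{dt}{\sqrt{t(t+1)(t+\epsilon)}}.$$
The range $t>1$ contributes $O(1)$. The range $t<2|\epsilon|$ contributes at most $\int_0^2(t\,|t-1|)^{-1/2}dt$ in modulus, by scaling. In between, the integrand is $1/t+O(1)+O(|\epsilon|/t^2)$. This proves the first estimate. The second follows since $K(z)=\pi+O(|z|)$.

(iii) Replacing $s$ by $1-s$ turns $1+us/v$ into $(1-us)/v$. Hence $K(-u/v)=\sqrt v\,K(u)$. Next, the boundary values of $K$ at $1/u$ from above and from below are
$$\sqrt u\,\bigg(\int_0^u\frac{ds}{\sqrt{s(1-s)(u-s)}}\pm i\int_u^1\frac{ds}{\sqrt{s(1-s)(s-u)}}\bigg)=\sqrt u\,\big(K(u)\pm iK(v)\big),$$
by the substitutions $s=u\sigma$ and $s=1-v\sigma$. The formulas for $K_*$ follow on exchanging $u$ and $v$, because $1-z$ approaches the real axis from below.
\end{proof}

We turn to the functions $Y$ and $N$ of \eqref{eqn: N}. Both are holomorphic in $\h$ and continuous on its closure, and clearly
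\begin{equation}\label{eqn: N growth}
N(z)=O(1+|z|^2).
\end{equation}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop: N}
\leavevmode
\begin{enumerate}
\item[(i)] $N(z)>0$ for all real $z\notin[0,1]$.
\item[(ii)] $N(1+\epsilon)=O\big(|\epsilon|^2\log(1/|\epsilon|)\big)$ as $\epsilon\to0$ with $\Im\epsilon\geq0$.
\item[(iii)] For $0<u<1$ we have
\begin{equation}\label{eqn: three term}
\Re N(u)=u^5N(1/u)+v^5N(-u/v).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $p=\sqrt{1-s+\epsilon}$ and $q=\sqrt{1-s}$, so that $pq=1-s+\frac12\epsilon-\frac12(p-q)^2$. We multiply by $\frac{15}4\sqrt s$ and integrate over $(0,1)$ to get
\begin{equation}\label{eqn: tangent}
Y(1+\epsilon)=1+\frac54\,\epsilon-\frac{15}8\int_0^1\sqrt s\,(p-q)^2\,ds.
\end{equation}

(i) If $z<0$, then $z(z-1)>0$ and $Y(z)^2<0$. If $z=1+\epsilon>1$, then \eqref{eqn: tangent} gives $0<Y(z)\leq1+\frac54\epsilon$, and therefore
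$$N(z)\geq1+\tfrac52\,\epsilon(1+\epsilon)-\big(1+\tfrac54\epsilon\big)^2=\tfrac{15}{16}\,\epsilon^2>0.$$

(ii) Since $\Re p\geq0$ and $q\geq0$, we have $|p+q|^2\geq|p|^2+q^2\geq\max(|\epsilon|,1-s)$. Thus
$$|p-q|^2=\frac{|\epsilon|^2}{|p+q|^2}\leq\frac{|\epsilon|^2}{\max(|\epsilon|,1-s)},$$
and the integral in \eqref{eqn: tangent} is $O(|\epsilon|^2\log(1/|\epsilon|))$. The constant and linear terms of $N(1+\epsilon)$ cancel as in (i).

(iii) Split the integral for $Y(u)$ at $s=u$, and substitute $s=u\sigma$ in the first part and $s=u+v\sigma$ in the second. The result is
$$Y(u)=u^{5/2}\,Y(1/u)+v^{5/2}\,Y(-u/v).$$
The first summand is real and the second is imaginary, so $Y^2$ satisfies \eqref{eqn: three term} in place of $N$. For the polynomial $1+\frac52z(z-1)$ the relation reads
$$1-\tfrac52uv=u^5+v^5+\tfrac52uv\,(u^2+v^2).$$
This holds because $u^2+v^2=1-2uv$ and $u^5+v^5=1-5uv+5u^2v^2$.
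\end{proof}

\section{A Fourier pair with zeroes at lattice points}\label{sec: pair}

For $x\in\R^8$ we write $r=\|x\|$. The letter $C$ denotes positive absolute constants. For $z\in D$ consider the Gaussian
$$G_z(x):=K(z)^{-4}\,e^{-\pi r^2K_*(z)/K(z)}.$$
If $\Re(q/p)>0$, then the Fourier transform on $\R^8$ takes $p^{-4}e^{-\pi r^2q/p}$ to $q^{-4}e^{-\pi r^2p/q}$. Together with Proposition~\ref{prop: K}(iii), this describes $G_z$ on the three intervals of $\R\setminus\{0,1\}$:
\begin{equation}\label{eqn: G}
G_{-u/v}=v^{-2}\,e^{\pi ir^2}G_u,\qquad G_u=\F(G_v),\qquad G_{1/u}=u^{-2}\,\F\big(e^{-\pi ir^2}G_v\big).
\end{equation}
By Proposition~\ref{prop: K}(ii), for all $u\in(0,1)$ we have
\begin{equation}\label{eqn: G bound}
e^{-\pi K(v)/K(u)}\leq Cu,\qquad\text{and so}\qquad 0<G_u(x)\leq(Cu)^{r^2}.
\end{equation}

We define two weights on $(0,1)$ by
$$a(u):=\frac{v^5N(-u/v)}{(uv)^3},\qquad b(u):=\frac{u^5N(1/u)}{(uv)^3}.$$
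Parts (i) and (ii) of Proposition~\ref{prop: N} and the bound \eqref{eqn: N growth} show that
\begin{equation}\label{eqn: ab}
0<a(u)\leq\frac{C}{u^3},\qquad 0<b(u)\leq\frac{C\log(2/v)}{v}.
\end{equation}
For $x\neq0$ we set
\begin{equation}\label{eqn: h}
h(x):=(1-\cos\pi r^2)\int_0^1b(u)\,G_v(x)\,du.
\end{equation}

\begin{proposition}\label{prop: h}
The function $h$ is continuous and nonnegative on $\R^8\setminus\{0\}$, where it vanishes exactly when $r^2\in2\Z$. It is integrable, and its Fourier transform may be taken under the integral sign in \eqref{eqn: h}.
\end{proposition}

\begin{proof}
By \eqref{eqn: G bound} and \eqref{eqn: ab}, the integral in \eqref{eqn: h} is positive and converges locally uniformly for $x\neq0$. Moreover, $\int_{\R^8}G_v=G_u(0)=K(u)^{-4}$. So Proposition~\ref{prop: K}(ii) gives
\begin{equation}\label{eqn: L1}
\int_0^1\int_{\R^8}b(u)\,G_v(x)\,dx\,du=\int_0^1\frac{b(u)}{K(u)^4}\,du\leq C\int_0^1\frac{dv}{v\log^3(2/v)}<\infty,
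\end{equation}
and Fubini's theorem applies.
\end{proof}

Now we show that outside the ball of radius $\sqrt2$ the function $\widehat h$ has the same shape as $h$ and the opposite sign.

\begin{proposition}\label{prop: h hat}
For $r>\sqrt2$ we have
\begin{equation}\label{eqn: h hat}
\widehat h(x)=-(1-\cos\pi r^2)\int_0^1a(u)\,G_u(x)\,du.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ with $r^2>2$. The function
$$\Phi(z):=\frac{N(z)}{z^3(z-1)^3}\,G_z(x)$$
is holomorphic in $\h$ and continuous on $D$. Proposition~\ref{prop: K} gives $|G_z(x)|\leq|K(z)|^{-4}\leq(1+|z|)^2$ on $D$. It also gives $G_z(x)=O(|z|^{r^2})$ near $0$, and $G_z(x)=O(\log^{-4}(1/|z-1|))$ near $1$. Combining these bounds with \eqref{eqn: N growth} and Proposition~\ref{prop: N}(ii), we obtain
$$\Phi(z)=\begin{cases}
O\big(|z|^{r^2-3}\big)&\text{as }z\to0,\\[2pt]
O\big(|z-1|^{-1}\log^{-3}(1/|z-1|)\big)&\text{as }z\to1,\\[2pt]
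O\big(|z|^{-2}\big)&\text{as }z\to\infty.
\end{cases}$$
Thus $\Phi$ is integrable on $\R$, and its integrals over small semicircles about $0$ and $1$ and over large semicircles tend to zero. By Cauchy's theorem, $\int_\R\Phi(z)\,dz=0$.

We substitute $z=-u/v$ on $(-\infty,0)$ and $z=1/u$ on $(1,\infty)$, and we use \eqref{eqn: three term} on $(0,1)$. In view of \eqref{eqn: G},
\begin{align*}
\int_{-\infty}^0\Phi(z)\,dz&=e^{\pi ir^2}\int_0^1a(u)\,G_u(x)\,du,\\
\Re\int_0^1\Phi(z)\,dz&=-\int_0^1a(u)\,G_u(x)\,du-\int_0^1b(u)\,\F(G_v)(x)\,du,\\
\int_1^\infty\Phi(z)\,dz&=\int_0^1b(u)\,\F\big(e^{-\pi i\|\cdot\|^2}G_v\big)(x)\,du.
\end{align*}
The integrals on the right converge absolutely by \eqref{eqn: G bound}, \eqref{eqn: ab} and \eqref{eqn: L1}. On even functions $\F$ commutes with taking real parts. So the real parts of the three lines add up to
$$0=(\cos\pi r^2-1)\int_0^1a(u)\,G_u(x)\,du-\int_0^1b(u)\,\F\big((1-\cos\pi\|\cdot\|^2)\,G_v\big)(x)\,du.$$
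The last integral is $\widehat h(x)$ by Proposition~\ref{prop: h}.
\end{proof}

\section{Proof of Theorem \ref{thm: g}}\label{sec: g}

We show that $g:=\widehat h$ has the required properties. By Proposition~\ref{prop: h} it is real, radial and continuous, and $g(0)=\int h>0$.

We begin with \eqref{eqn: g1}. For $r>\sqrt2$, formula \eqref{eqn: h hat} and the positivity of $a$ show that $g(x)\leq0$, with equality exactly when $r^2\in2\Z$. For $2<r^2<3$, the bounds \eqref{eqn: G bound} and \eqref{eqn: ab} give
$$|g(x)|\leq C\,(r^2-2)^2\int_0^1u^{r^2-3}\,du=C\,(r^2-2).$$
By continuity, $g$ also vanishes at $r=\sqrt2$.

For \eqref{eqn: g2} we need the integrability of $g$. Let $r\geq2$ and $t=K(v)/K(u)$. Then $r^2\geq3+r^2/4$, so \eqref{eqn: G bound} and $K(v)\geq\pi$ imply
$$G_u(x)\leq K(u)^{-4}\,e^{-3\pi t}\,e^{-\pi r^2t/4}\leq C\,K(u)^{-4}\,u^3\,(r^2t)^{-5}\leq C\,u^3\,K(u)\,r^{-10}.$$
The function $K$ is integrable on $(0,1)$ by Proposition~\ref{prop: K}(ii). Hence \eqref{eqn: h hat} and \eqref{eqn: ab} give $g(x)=O(r^{-10})$, and $g$ is integrable. By Fourier inversion, the continuous function $\widehat g$ agrees with $h$ on $\R^8\setminus\{0\}$. In particular, $\widehat g$ is integrable and nonnegative.

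It remains to prove \eqref{eqn: g3}, which we do by the usual Poisson summation argument (compare \cite{CE,V}). We have seen that both $g$ and $\widehat g$ vanish on $\Lambda_8\setminus\{0\}$. Since $g(x)=O(r^{-10})$, the series $\sum_{\ell\in\Lambda_8}g(x+\ell)$ converges locally uniformly to a continuous $\Lambda_8$-periodic function. As $\Lambda_8$ is self-dual of covolume $1$, the Fourier coefficients of this function are the numbers $\widehat g(m)$ with $m\in\Lambda_8$. It is therefore the constant $\widehat g(0)$. Its value at $x=0$ is $g(0)$, so $\widehat g(0)=g(0)>0$. Theorem~\ref{thm: g} is proved, and with it Theorem~\ref{thm: main}.\qed

\end{document}
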